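\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{a direct proof of the entropy formula for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Dykema and Shlyakhtenko proved that a reduced free product of automorphisms, amalgamated over a finite dimensional $C^*$--algebra, has topological entropy equal to the supremum of the entropies of its factors. We give a short proof. A single explicit isometry on the free product module bounds the completely positive approximation rank in the free product by the ranks in the factors, up to a polynomial factor. The same bound shows that free shifts have polynomial growth of approximation ranks, and hence entropy zero.
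\end{abstract}
\maketitle

\section{Introduction.}

Topological entropy measures how large a finite dimensional algebra is needed to approximate long pieces of orbits of a $C^*$--dynamical system. It was defined by Voiculescu \cite{V95} for nuclear algebras and by Brown \cite{B} for exact ones. One of the few general formulas for it is the theorem of Brown, Dykema and Shlyakhtenko \cite[Theorem 5.7]{BDS} that
\[
\HT(*_j\alpha_j)=\sup_j\HT(\alpha_j)
\]
for reduced free products with amalgamation over a finite dimensional algebra $D$. The purpose of this paper is to prove that theorem, in full generality, directly from the definitions (Theorem \ref{thm:main}).

The proof in \cite{BDS} has two parts. One embeds the free product covariantly into a Toeplitz--Pimsner algebra. This uses the Blanchard--Dykema embedding theorem, Germain's computation of $K$--theory, and results on purely infinite simple algebras. The other computes entropy in the Toeplitz--Pimsner algebra by writing it, as in \cite{DS}, as a crossed product of an inductive limit of iterated extensions. Quicker ways of passing from free products to Pimsner algebras are now available; see \cite[Theorem 4.8.2]{BO} and \cite{H}. These bear on the first part, but leave the entropy of the Pimsner algebra to be computed. Our argument needs neither part. Beyond elementary operator theory and the construction of the free product, it uses only the theorems of Stinespring and Arveson.

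The idea is to read a word $h_1h_2\cdots h_l$ of the free product module from left to right. At each letter we either apply an operator $S$ and cut the word, or apply an operator $C$ and read on, where $C^2+S^2=1$. This defines an isometry. If $C$ and $S$ almost commute with given elements of the factors, the isometry almost intertwines their actions. If $C$ has finite rank and is a strict contraction on letters, then the part of the word preceding the $S$--letter lies, up to a small error, in a finite dimensional space. Compressing to that space leaves matrices over the factors. Their size is polynomial in the number of given elements, so it does not affect entropy.

The closest earlier argument is Dykema's. He cut words by an isometry with scalar weights to prove exactness of free products \cite[Lemma 3.1]{D04} (see also Ozawa \cite{O}). In \cite{D01} he combined this with a polynomial count of words to prove the entropy formula when the factors themselves are finite dimensional. What we add is the use of operator weights, which handle infinite dimensional factors in the same step. The weights come from Lemma \ref{lem:weights}, a variant of \cite[Lemma 3.4]{BDS} whose idea goes back to Voiculescu \cite{V90}; we include its proof. For scalar $C$, our weights are the geometric weights along a path in a tree familiar from Pytlik and Szwarc \cite{PS}.

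\section{Preliminaries.}

\subsection{Approximation ranks and entropy.}\label{sec:entropy}

We abbreviate ``contractive completely positive'' to c.c.p. Let $A\subset B(H)$ be a unital $C^*$--algebra, $\omega\subset A$ a finite set and $\epsilon>0$. Then $\rcp(\omega,\epsilon)$ is the least rank of a nonzero finite dimensional $C^*$--algebra $X$ admitting c.c.p.\ maps $\Phi:A\to X$ and $\Psi:X\to B(H)$ with
\[
\|\Psi\Phi(a)-a\|<\epsilon\qquad(a\in\omega).
\]
Here rank means the dimension of a maximal abelian subalgebra. If there is no such $X$, the value is $\infty$. For $\alpha\in\Aut(A)$, put $\omega^{(m)}=\omega\cup\alpha(\omega)\cup\cdots\cup\alpha^{m-1}(\omega)$ and
\begin{equation}\label{eq:ht}
\HT(\alpha)=\sup_{\omega,\epsilon}\ \limsup_{m\to\infty}\frac1m\log\rcp(\omega^{(m)},\epsilon).
\end{equation}
All the ranks are finite precisely when $A$ is exact (see \cite{BO}). Otherwise $\HT(\alpha)=\infty$, as in \cite{BDS}.

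By Arveson's theorem, a c.c.p.\ map from a $C^*$--algebra into $B(H)$, or into a finite dimensional $C^*$--algebra, has a c.c.p.\ extension to any larger $C^*$--algebra. So $\Phi$ may be taken to be defined on all of $B(H)$. For the same reason, $\rcp(\omega,\epsilon)$ is unchanged if we use another faithful representation, or replace $A$ by a subalgebra containing $\omega$. In particular, restriction to an invariant subalgebra does not increase entropy \cite{B}.

The next lemma is the usual multiplicative domain argument.

\begin{lem}\label{lem:unitaries}
Suppose that $A$ is generated by a set $\mathcal U=\mathcal U^*$ of unitaries. For every finite $\omega\subset A$ and $\epsilon>0$ there are a finite $\sigma\subset\mathcal U$ and $\delta>0$ such that $\rcp(\omega^{(m)},\epsilon)\le\rcp(\sigma^{(m)},\delta)$ for all $m$. Thus in \eqref{eq:ht} it suffices to use subsets of $\mathcal U$.
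\end{lem}

\begin{proof}
By Stinespring's theorem, a c.c.p.\ map $\Theta:A\to B(H)$ has the form $W^*\rho(\cdot)W$, with $\rho$ a unital representation and $\|W\|\le1$. If $u$ is unitary and $\|\Theta(u)-u\|<\delta$, then $Z=\rho(u)W-Wu$ satisfies
\[
Z^*Z\le 2-\Theta(u)^*u-u^*\Theta(u)\le2\delta .
\]
Hence $\|\Theta(xu)-\Theta(x)u\|=\|W^*\rho(x)Z\|\le\sqrt{2\delta}\,\|x\|$ for $x\in A$. By induction, $\Theta$ moves a product of $l$ such unitaries by at most $\delta+(l-1)\sqrt{2\delta}$.

Choose $\sigma$ so that each $x\in\omega$ is within $\epsilon/3$ of a linear combination of products of elements of $\sigma$. Applying $\alpha^r$ gives such an approximation of $\alpha^r(x)$ in terms of $\alpha^r(\sigma)$, with the same coefficients and lengths. So one sufficiently small $\delta$ works for all $m$.
\end{proof}

\subsection{Modules over a finite dimensional algebra.}\label{sec:modules}

Throughout, $D$ is a $C^*$--algebra of dimension $d<\infty$, and $\Delta$ is a basis of $D$ consisting of matrix units. Tensor products of modules are taken over $D$. When $D=\mathbb C$, all modules below are simply Hilbert spaces.

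Composing inner products with a faithful trace on $D$ makes every Hilbert $D$--module a Hilbert space. The adjointable operators are then the bounded right $D$--linear ones, with the same adjoints and norms, and closed submodules are complemented. If $x$ and $y$ are adjointable and $y$ is also left $D$--linear, then $x\otimes y$ is defined and $\|x\otimes y\|\le\|x\|\|y\|$.

A Hilbert $D$--module $G$ of linear dimension $k<\infty$ has a \emph{frame} $\eta_1,\dots,\eta_k\in G$, meaning that $\sum_p\eta_p\langle\eta_p,g\rangle=g$ for all $g\in G$. Indeed, if $(g_p)$ is a linear basis, then $\Gamma=\sum_pg_p\langle g_p,\cdot\,\rangle$ is positive and invertible, and we may take $\eta_p=\Gamma^{-1/2}g_p$.

\subsection{The free product module.}\label{sec:free}

We recall Voiculescu's construction \cite{V85}. For $j\in J$, let $A_j$ be a $C^*$--algebra containing $D$ unitally, and let $E_j:A_j\to D$ be a conditional expectation whose GNS representation on $H_j=L^2(A_j,E_j)$ is faithful. As a $D$--bimodule, $H_j=D\oplus H_j^\circ$. Put
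\[
F=D\oplus\bigoplus_{l\ge1}\ \bigoplus_{j_1\ne j_2,\,\dots,\,j_{l-1}\ne j_l}H_{j_1}^\circ\otimes\cdots\otimes H_{j_l}^\circ .
\]
An elementary tensor in one of these summands is written $h_1\cdots h_l$ and called a \emph{word} of length $l$. Its letter $h_r$ has \emph{type} $j_r$. Elements of $D$ are words of length $0$, and $\Omega$ denotes the unit of $D$ viewed as a vector.

Let $L_j$ be the closed span of the words that do not begin with a letter of type $j$, and $R_j$ the closed span of those that do not end with one. Both contain $D$. Concatenation gives identifications
\[
H_j\otimes L_j=F=R_j\otimes H_j .
\]
Through the first of these, $a\in A_j$ acts on $F$ as $a\otimes1$. These actions are faithful and agree on $D$. The reduced amalgamated free product is the $C^*$--algebra $A\subset B(F)$ that they generate.

If $I\subset J$, and $F_I$ is the module built from the factors indexed by $I$, then $F=F_I\otimes\bigcap_{i\in I}L_i$. So $x\mapsto x\otimes1$ identifies the free product of these factors with the subalgebra they generate in $A$.

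\section{An isometry that cuts words.}\label{sec:cut}

In this section we construct the isometry described in the introduction and prove the two estimates we need for it. Assume that $J$ is finite, and fix a nonempty finite set $\omega_j$ of unitaries in each $A_j$. Fix an integer $n\ge1$, and put
\[
q=\sum_{j\in J}|\omega_j|,\qquad b=1+2dq .
\]
We first choose the weights.

\begin{lem}\label{lem:weights}
For each $j\in J$ there are positive $D$--bimodule maps $C_j,S_j$ on $H_j$ such that:
\begin{enumerate}
\item $C_j^2+S_j^2=1$, and $C_j=1$, $S_j=0$ on $D$;
\item $C_j^2\le1-1/n$ on $H_j^\circ$;
\item $\dim C_jH_j\le d\,b^{n-1}$;
\item $\|[C_j,u]\|\le n^{-1/2}$ and $\|[S_j,u]\|\le n^{-1/2}$ for $u\in\omega_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Define sub--bimodules of $H_j$ by
\[
K_0=D,\qquad K_{k+1}=K_k+\Span\big(D(\omega_j\cup\omega_j^*)K_k\big).
\]
Then $\dim K_k\le d\,b^k$. Let $P_k$ be the projection onto $K_k$, and set
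\[
T=\frac1n\sum_{k=0}^{n-1}P_k,\qquad C_j=T^{1/2},\qquad S_j=(1-T)^{1/2}.
\]
Properties (1)--(3) are immediate. For $u\in\omega_j$ we have $P_{k-1}\le uP_ku^*\le P_{k+1}$, where $P_{-1}=0$. Summing over $k$ gives $\|uTu^*-T\|\le1/n$. Now (4) follows from the inequality $\|x^{1/2}-y^{1/2}\|\le\|x-y\|^{1/2}$ for $x,y\ge0$, which holds because the square root is operator monotone.
\end{proof}

By (1), $C_j$ and $S_j$ preserve $H_j^\circ$. We omit their subscripts when applying them to letters.

To account for words that are read to the end without being cut, we adjoin a new index $0$. Put $J_0=J\sqcup\{0\}$, with $A_0=H_0=D$, $L_0=R_0=F$ and $\omega_0=\emptyset$. Let
\[
\widetilde F=\bigoplus_{j\in J_0}F\otimes L_j,\qquad \pi(x)=\bigoplus_{j\in J_0}x\otimes1\quad(x\in A),
\]
and write $[w\,|\,w']_j$ for the vector $w\otimes w'$ in the $j$-th summand. For a word $w=h_1\cdots h_l$ with letters of types $j_1,\dots,j_l$, define $Vw=\sum_{s=0}^lV_sw$, where
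\begin{equation}\label{eq:V}
\begin{aligned}
V_sw&=[(Ch_1)\cdots(Ch_s)(Sh_{s+1})\,|\,h_{s+2}\cdots h_l]_{j_{s+1}}\qquad(0\le s<l),\\
V_lw&=[(Ch_1)\cdots(Ch_l)\,|\,\Omega]_0 .
\end{aligned}
\end{equation}
An empty string stands for $\Omega$, and $Vw=[w\,|\,\Omega]_0$ for $w\in D$. We call $(Ch_1)\cdots(Ch_s)$ the \emph{stem} of $V_sw$, for $0\le s\le l$.

On the summand $H_{j_1}^\circ\otimes\cdots\otimes H_{j_l}^\circ$, each $V_s$ is a tensor product of contractive bimodule maps. As $s$ and the summand vary, these maps have mutually orthogonal ranges. Since $S^2=1-C^2$, for $0\le N\le l$ we have on this summand the telescoping sum
\begin{equation}\label{eq:telescope}
\sum_{s=N}^lV_s^*V_s=C_{j_1}^2\otimes\cdots\otimes C_{j_N}^2\otimes1\otimes\cdots\otimes1 .
\end{equation}
Taking $N=0$ shows that $V:F\to\widetilde F$ is an isometric bimodule map.

\begin{lem}\label{lem:intertwine}
For $i\in J$ and $u\in\omega_i$ we have $\|Vu-\pi(u)V\|\le2n^{-1/2}$.
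\end{lem}

\begin{proof}
Let $\widetilde L_i=\bigoplus_{j\in J_0}L_i\otimes L_j\subset\widetilde F$. The identification $F=H_i\otimes L_i$ gives $\widetilde F=H_i\otimes\widetilde L_i$, and both $u$ and $\pi(u)$ act on the factor $H_i$ alone. By \eqref{eq:V}, the formulas
\[
V'w=Vw,\qquad V''w=[\Omega\,|\,w]_i\qquad(w\in L_i)
\]
define isometric bimodule maps $L_i\to\widetilde L_i$. For $h\in H_i$ and a word $w\in L_i$,
\[
V(h\otimes w)=C_ih\otimes V'w+S_ih\otimes V''w .
\]
For $h\in H_i^\circ$, this is \eqref{eq:V} with the term $s=0$ written separately. For $h\in D$, it holds because $C_ih=h$ and $S_ih=0$. Therefore
\[
Vu-\pi(u)V=[C_i,u]\otimes V'+[S_i,u]\otimes V'',
\]
and Lemma \ref{lem:weights}(4) applies.
\end{proof}

Next we discard the long stems. To separate off the stem, regroup the $j$-th summand of $\widetilde F$ as
\begin{equation}\label{eq:regroup}
F\otimes L_j=R_j\otimes H_j\otimes L_j=R_j\otimes F .
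\end{equation}
Let $G_j\subset R_j$ be spanned by $D$ and the words in $R_j$ of length less than $n^2$ whose letters lie in the spaces $C_iH_i^\circ$. Let $P$ be the projection of $\widetilde F$ onto $\bigoplus_{j\in J_0}G_j\otimes F$.

\begin{lem}\label{lem:truncate}
We have $\|(1-P)V\|\le n^{-1/2}$, and $1+\dim(G_j\ominus D)\le b^{n^3}$ for all $j\in J_0$.
\end{lem}

\begin{proof}
Put $N=n^2$. Under \eqref{eq:regroup}, $V_sw$ is an elementary tensor whose first factor is its stem. So $P$ fixes $V_sw$ if $s<N$ and annihilates it if $s\ge N$. By orthogonality, \eqref{eq:telescope} and Lemma \ref{lem:weights}(2),
\[
\|(1-P)V\|^2\le(1-1/n)^{n^2}\le e^{-n}\le1/n .
\]
Let $\kappa=\sum_{i\in J}\dim C_iH_i^\circ$. Since $|J|\le q$, we have $1+\kappa\le1+qd\,b^{n-1}\le b^n$. Hence
\[
1+\dim(G_j\ominus D)\le1+\kappa+\cdots+\kappa^{N-1}\le(1+\kappa)^N\le b^{n^3}.\qedhere
\]
\end{proof}

\section{The entropy formula.}

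The main theorem will follow from an inequality between approximation ranks in which no automorphism appears.

\begin{prop}\label{prop:rank}
Let $A$ be as in \S\ref{sec:free}, with $J$ arbitrary, and let $I\subset J$ be finite and nonempty. For $j\in I$ let $\omega_j$ be a nonempty finite set of unitaries in $A_j$, and put $q=\sum_{j\in I}|\omega_j|$. If $n\in\mathbb N$ and $\delta,\epsilon>0$ satisfy $4n^{-1/2}+(d+1)\delta<\epsilon$, then
\[
\rcp\Big(\bigcup_{j\in I}\omega_j,\epsilon\Big)\le(1+2dq)^{n^3}\Big(d+\sum_{j\in I}\rcp(\omega_j\cup\Delta,\delta)\Big).
\]
\end{prop}

\begin{proof}
By \S\ref{sec:entropy} and \S\ref{sec:free}, we may assume that $I=J$ and use the notation of \S\ref{sec:cut}. We may also assume that the right side is finite.

For $j\in J_0$, let $k_j=\dim(G_j\ominus D)$. Choose a frame $\eta_1,\dots,\eta_{k_j}$ of $G_j\ominus D$, put $\eta_0=\Omega$, and define
\[
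U_j:F^{\oplus(k_j+1)}\to R_j\otimes F,\qquad U_j(\zeta_0,\dots,\zeta_{k_j})=\sum_p\eta_p\otimes\zeta_p .
\]
Then $U_j^*(\eta\otimes\zeta)=(\langle\eta_p,\eta\rangle\zeta)_p$, so $U=\bigoplus_jU_j$ satisfies $UU^*=P$. We obtain c.c.p.\ maps
\[
\Gamma_j:A\to M_{k_j+1}(B(F)),\qquad\Gamma_j(x)=U_j^*\pi(x)U_j,
\]
with $U^*\pi(x)U=\bigoplus_j\Gamma_j(x)$. For $u\in\omega_i$, Lemmas \ref{lem:intertwine} and \ref{lem:truncate} give
\begin{equation}\label{eq:factor}
\begin{aligned}
\Big\|V^*U\Big(\bigoplus_j\Gamma_j(u)\Big)U^*V-u\Big\|&=\|V^*P\pi(u)PV-u\|\\
&\le2\|(1-P)V\|+\|\pi(u)V-Vu\|\le4n^{-1/2}.
\end{aligned}
\end{equation}

We now identify the entries of $\Gamma_j(u)$. For $a\in A_i$, $\eta\in R_j$ and $\zeta\in F$, the action on $R_j\otimes F$ is given by
\begin{equation}\label{eq:action}
\begin{aligned}
\pi(a)(\eta\otimes\zeta)&=a\eta\otimes\zeta&&\text{if $i\ne j$ or $\eta\perp D$},\\
\pi(a)(\Omega\otimes\zeta)&=\Omega\otimes a\zeta&&\text{if $i=j$}.
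\end{aligned}
\end{equation}
The second line is the definition of the action of $A_j$ on $F=H_j\otimes L_j$. For the first, we may take $\eta$ to be a word. Write $\eta=h\eta'$ with $h\in H_i$ and $\eta'$ a word in $L_i\cap R_j$, taking $h=\Omega$ if $\eta\in L_i$. If $i=j$, then $\eta'$ has positive length. In either case $H_i\eta'\subset R_j$ and $\eta'H_j\subset L_i$. Thus $a\eta=(ah)\eta'\in R_j$ and $a(\eta h')=(a\eta)h'$ for all $h'\in H_j$, as required.

By \eqref{eq:action}, the $(p,r)$ entry of $\Gamma_j(u)$ is $\langle\eta_p,u\eta_r\rangle\in D$ unless $i=j$ and $r=0$. If $i=j$, the second line of \eqref{eq:action}, applied to $u$ and $u^*$, shows that the $(0,0)$ entry is $u$ and that the rest of the zeroth row and column vanishes. So $\Gamma_j(u)$ is either $y$ or $u\oplus y$, where $y$ is a contractive matrix over $D$. Write $y=\sum_{e\in\Delta}y_e\otimes e$ with scalar matrices $y_e$. Then $\|y_e\|\le1$, because $y_e\otimes e=(1\otimes ee^*)y(1\otimes e^*e)$.

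For $j\in J_0$, choose c.c.p.\ maps $\phi_j:B(F)\to X_j$ and $\psi_j:X_j\to B(F)$ such that $\rank X_j=\rcp(\omega_j\cup\Delta,\delta)$ and $\psi_j\phi_j$ moves each element of $\omega_j\cup\Delta$ by less than $\delta$. Note that $\rank X_0\le\rank D\le d$. The description of $\Gamma_j(u)$ yields
\begin{equation}\label{eq:entries}
\|(\id\otimes\psi_j\phi_j)(\Gamma_j(u))-\Gamma_j(u)\|\le(d+1)\delta .
\end{equation}
Let $X=\bigoplus_{j\in J_0}M_{k_j+1}(X_j)$, and define c.c.p.\ maps $\Phi:A\to X$ and $\Psi:X\to B(F)$ by
\[
\Phi(x)=\bigoplus_j(\id\otimes\phi_j)(\Gamma_j(x)),\qquad
\Psi\Big(\bigoplus_jz_j\Big)=V^*U\Big(\bigoplus_j(\id\otimes\psi_j)(z_j)\Big)U^*V .
\]
By \eqref{eq:factor} and \eqref{eq:entries}, $\|\Psi\Phi(u)-u\|<\epsilon$ for all $u\in\bigcup_i\omega_i$. Finally, $\rank X=\sum_j(k_j+1)\rank X_j$, and $k_j+1\le(1+2dq)^{n^3}$ by Lemma \ref{lem:truncate}.
\end{proof}

\begin{thm}[Brown--Dykema--Shlyakhtenko]\label{thm:main}
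Let $D$ be a finite dimensional $C^*$--algebra and $J$ a nonempty set. For $j\in J$, let $A_j$ be a $C^*$--algebra containing $D$ unitally, with a conditional expectation $E_j:A_j\to D$ whose GNS representation is faithful. Let $\alpha_j\in\Aut(A_j)$ satisfy $\alpha_j(D)=D$ and $\alpha_j\circ E_j=E_j\circ\alpha_j$, and suppose that the $\alpha_j$ agree on $D$. Let $\alpha=*_j\alpha_j$ be the automorphism of the reduced amalgamated free product that restricts to $\alpha_j$ on each $A_j$. Then
\[
\HT(\alpha)=\sup_{j\in J}\HT(\alpha_j).
\]
\end{thm}

\begin{proof}
Each $\alpha_j$ is a restriction of $\alpha$, which gives $\ge$.

For the converse, by Lemma \ref{lem:unitaries} we need only consider sets $\sigma=\bigcup_{j\in I}\sigma_j$, where $I\subset J$ is finite and $\sigma_j$ is a nonempty finite set of unitaries in $A_j$. Put $c=\sum_j|\sigma_j|$. Given $\epsilon>0$, fix $n$ and $\delta$ as in Proposition \ref{prop:rank}. Applying that proposition to $\omega_j=\sigma_j^{(m)}$ gives, for every $m$,
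\[
\rcp(\sigma^{(m)},\epsilon)\le(1+2dcm)^{n^3}\Big(d+\sum_{j\in I}\rcp\big((\sigma_j\cup\Delta)^{(m)},\delta\big)\Big).
\]
The first factor is a polynomial in $m$. The second is a sum of a fixed number of terms, and the term indexed by $j$ has exponential growth rate at most $\HT(\alpha_j)$. Hence
\[
\limsup_{m\to\infty}\frac1m\log\rcp(\sigma^{(m)},\epsilon)\le\max_{j\in I}\HT(\alpha_j).\qedhere
\]
\end{proof}

\begin{rem}
Exactness of the free product was not assumed. Taking every $\alpha_j$ to be the identity recovers, for finite dimensional $D$, Dykema's theorem \cite{D04} that reduced amalgamated free products of exact algebras are exact.
\end{rem}

\section{An application to free shifts.}

Suppose that every $(A_j,E_j)$ is a copy of one pair $(B,E)$, with $B$ exact and $D$ finite dimensional. A permutation of $J$ induces an automorphism $\beta$ of $A$ that permutes the copies of $B$. That $\HT(\beta)=0$ is \cite[Theorem 6.1.1]{BDS}, where it is deduced from the entropy formula by a further embedding. Since Proposition \ref{prop:rank} is uniform in the set of factors, it gives this result directly, with a rate.

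\begin{cor}
For every finite $\omega\subset A$ and $\epsilon>0$, the quantity $\rcp(\omega\cup\cdots\cup\beta^{m-1}(\omega),\epsilon)$ is bounded by a polynomial in $m$. In particular, $\HT(\beta)=0$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:unitaries}, we may assume that $\omega$ consists of the copies, in $k$ of the factors, of one nonempty finite set $\sigma$ of unitaries of $B$. Then $\omega^{(m)}$ consists of the copies of $\sigma$ in at most $km$ factors. With $n$ and $\delta$ as in Proposition \ref{prop:rank},
\[
\rcp(\omega^{(m)},\epsilon)\le(1+2dkm|\sigma|)^{n^3}\big(d+km\,\rcp(\sigma\cup\Delta,\delta)\big),
\]
and $\rcp(\sigma\cup\Delta,\delta)$ is finite because $B$ is exact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} N.P. Brown, \emph{Topological entropy in exact $C^*$--algebras}, Math. Ann. \textbf{314} (1999), 347--367.

\bibitem{BDS} N.P. Brown, K. Dykema and D. Shlyakhtenko, \emph{Topological entropy of free product automorphisms}, Acta Math. \textbf{189} (2002), 1--35. Statement numbers refer to arXiv:math/0008127.

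\bibitem{BO} N.P. Brown and N. Ozawa, \emph{$C^*$--algebras and finite-dimensional approximations}, Grad. Stud. Math., vol.~88, Amer. Math. Soc., 2008.

\bibitem{D01} K. Dykema, \emph{Topological entropy of some automorphisms of reduced amalgamated free product $C^*$--algebras}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1683--1693; arXiv:math/9911010.

\bibitem{D04} K. Dykema, \emph{Exactness of reduced amalgamated free product $C^*$--algebras}, Forum Math. \textbf{16} (2004), 161--180. Statement numbers refer to arXiv:math/9911001.

\bibitem{DS} K. Dykema and D. Shlyakhtenko, \emph{Exactness of Cuntz--Pimsner $C^*$--algebras}, Proc. Edinb. Math. Soc. \textbf{44} (2001), 425--444.

\bibitem{H} K. Hasegawa, \emph{Bass--Serre trees of amalgamated free product $C^*$--algebras}, arXiv:1609.08837.

\bibitem{O} N. Ozawa, \emph{Nuclearity of reduced amalgamated free product $C^*$--algebras}, RIMS K\^oky\^uroku \textbf{1250} (2002), 49--55.

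\bibitem{PS} T. Pytlik and R. Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. \textbf{157} (1986), 287--309.

\bibitem{V85} D. Voiculescu, \emph{Symmetries of some reduced free product $C^*$--algebras}, Operator algebras and their connections with topology and ergodic theory, Lecture Notes in Math., vol.~1132, Springer, 1985, pp.~556--588.

\bibitem{V90} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990), 1--36.

\bibitem{V95} D. Voiculescu, \emph{Dynamical approximation entropies and topological entropy in operator algebras}, Comm. Math. Phys. \textbf{170} (1995), 249--281.

\end{thebibliography}

\end{document}
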